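# Multifractal zeta-functions: sharp counting estimates and natural boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijović and Olsen identified multifractal spectra with abscissae of convergence of zeta-functions, and proposed using the residues of these functions to obtain explicit counting formulas. We sharpen their theorems and show that the continuation needed for this proposal does not exist. For Hölder data and convex targets, we determine the counting function and the zeta-function up to bounded factors. For self-similar measures, we find the abscissa of convergence for every target, and the largest half-plane of meromorphy for interval targets. The edge of this half-plane is a natural boundary unless the relevant endpoint lies in a set of Hausdorff dimension less than one. For two maps we determine the exceptional endpoints exactly.

## 1. Introduction.

The multifractal spectrum $f(\alpha)$ of a measure records the size of the set where the measure scales with exponent $\alpha$. For a self-similar measure with contraction ratios $r_j$ and probabilities $p_j$, it can be studied through the series
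$$\zeta_C(s)=\sum_{\log p_{\mathbf i}/\log r_{\mathbf i}\in C} r_{\mathbf i}^{\,s},$$
where $\mathbf i$ runs over finite strings and $C$ is a "target" set of exponents. Behind this series is the number $N_\delta(C)$ of strings of size about $\delta$ whose exponent lies in $C$.

**1.1. Earlier work.** Mijović and Olsen [MiOl1] introduced these zeta-functions in an abstract setting. Their Theorem 2.1 shows that, as a neighbourhood of a closed target $C$ shrinks to $C$, the abscissa of convergence and the growth exponent of the counting function tend to $\sup_C f$. Their Theorem 2.2 gives the same abscissa for $C$ itself under an "inner continuity" hypothesis. Versions involving pressure and graph-directed systems appear in [Ol1, Ol2, MiOl2]. The stated long-term aim of [MiOl1] is to write the counting function as a sum over residues, as in the theory of fractal strings [LvF].

Singleton targets for certain self-similar measures were treated by Stirling's formula in [ELMR, SLRR]. Baker [Bak] studied a different zeta-function, which sums over basic intervals $I$ with $\mu(I)/|I|^\alpha$ in a fixed window. For large windows he proved that it grows like $(s-f(\alpha))^{-1/2}$.

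**1.2. The present work.** We answer three questions left by these results.

- *How large is $N_\delta(C)$?* Theorem 2.1 replaces the growth exponent by an estimate that is exact up to a bounded factor.
- *What is the abscissa without inner continuity?* Theorem 2.3 gives it for all targets in the self-similar case.
- *How far does $\zeta_C$ continue?* If a convex target stays away from the typical exponent, the abscissa is a singularity that is not a pole (Corollary 2.2). In the self-similar case the whole line is usually a natural boundary (Theorem 2.4). Thus the contour shift on which a residue formula would rest is impossible.

**1.3. An example illustrating the ideas: the binomial measure.** Let $r_1=r_2=\frac12$ and $p_1\ne p_2$. For $\frac12<\gamma<1$, a suitable half-line $C$ gives
$$\zeta_C(s)=\sum_{n\geq 1}2^{-ns}\sum_{k\ge\gamma n}\binom nk .$$
By Theorem 2.4, the line of convergence is a natural boundary exactly when $\gamma$ is irrational. This resembles Hecke's theorem [He] on power series of fractional parts. It is also what the computation of Bauer, Godrèche and Luck [BGL, §2.1] predicts: they locate branch points from the oscillation of the leading asymptotics of binomial tails.

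With three or more maps of equal ratio, the leading asymptotics generically do not oscillate [BaRa], so that method sees only the real singularity. We find the others by examining high derivatives of $\zeta_C$ at points chosen by Diophantine approximation.

## 2. Statements of main results.

**2.1. Main definitions.** Let $\Sigma=\{1,\dots,N\}$ with $N\ge2$, let $S$ be the shift on $\Sigma^{\mathbb N}$, and write $S_n\varphi=\sum_{k<n}\varphi\circ S^k$. Fix Hölder functions $\Lambda:\Sigma^{\mathbb N}\to(-\infty,0)$ and $\Phi:\Sigma^{\mathbb N}\to\mathbb R^M$. For a string $\mathbf i$ of length $n\geq 1$, with cylinder $[\mathbf i]$, put
$$s_{\mathbf i}=\sup_{[\mathbf i]}e^{S_n\Lambda},\qquad R(\mathbf i)=\Big\{\frac{S_n\Phi(\mathbf x)}{S_n\Lambda(\mathbf x)}\ \Big|\ \mathbf x\in[\mathbf i]\Big\}.$$
Write $s_{\mathbf i}\approx\delta$ if $s_{\mathbf i}\le\delta<s_{\hat{\mathbf i}}$, where $\hat{\mathbf i}$ is $\mathbf i$ without its last letter and $s_\varnothing=1$. For $C\subseteq\mathbb R^M$ define
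$$\zeta_C(s)=\sum_{R(\mathbf i)\subseteq C}s_{\mathbf i}^{\,s},\qquad N_\delta(C)=\#\{\mathbf i\mid s_{\mathbf i}\approx\delta,\ R(\mathbf i)\subseteq C\}.$$
These are the objects of [MiOl1] for the map $U\mu=\int\Phi\,d\mu/\int\Lambda\,d\mu$, which underlies all their applications to measures.

Except in Theorem 2.3, we assume:

**(ND)** No non-trivial linear combination of $\Lambda$ and the coordinates of $\Phi$ is a coboundary.

With $P$ denoting pressure, define $\beta$ by $P(\beta(q)\Lambda+\langle q,\Phi\rangle)=0$, and put
$$f(\alpha)=\inf_q\big(\langle q,\alpha\rangle+\beta(q)\big),\qquad \Omega=-\nabla\beta(\mathbb R^M),\qquad \alpha_0=-\nabla\beta(0).$$
The maximum of $f$ is attained at $\alpha_0$, and $f=-\infty$ outside $\overline\Omega$. We write $T=\log(1/\delta)$. The notation $u\lesssim v$ means $u=O(v)$, and $u\asymp v$ means $u\lesssim v\lesssim u$. Integrands below are read as $0$ where $f=-\infty$.

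*Remark.* Some restriction on $U$ is unavoidable. In the notation of [MiOl1], let $U$ be the identity, let $W$ be any set of strings, and let $C$ consist of all invariant measures together with $\bigcup_{\mathbf i\in W}L_{|\mathbf i|}[\mathbf i]$. Then $C$ is closed. If $\mathbf x$ is not eventually periodic, the empirical measure $L_n\mathbf x$ is not invariant and determines $n$ and $\mathbf x$. Hence $\zeta_C^{U,\Lambda}(s)=\sum_{\mathbf i\in W}s_{\mathbf i}^s$ is an arbitrary subseries.

**2.2. First main result: the size of the counting function.**

**Theorem 2.1. Sharp estimates.**

1. *Let $Q\subset\Omega$ be compact. There is $L>0$ such that, for all small $\delta$ and uniformly over all sets $C\subseteq Q$,*
$$T^{M/2}\int_{C^-}\delta^{-f(\alpha)}d\alpha\ \lesssim\ N_\delta(C)\ \lesssim\ T^{M/2}\int_{C^+}\delta^{-f(\alpha)}d\alpha ,$$
*where $C^-=\{\alpha\mid \operatorname{dist}(\alpha,\mathbb R^M\setminus C)>L/T\}$ and $C^+=\{\alpha\mid\operatorname{dist}(\alpha,C)\le1/T\}$.*

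2. *Let $C\subseteq\mathbb R^M$ be convex with $C^\circ\cap\Omega\ne\varnothing$, and let $\sigma=\sup_Cf$. As $\delta\searrow0$ and $s\searrow\sigma$,*
$$N_\delta(C)\asymp T^{M/2}\int_C\delta^{-f(\alpha)}d\alpha,\qquad \zeta_C(s)\asymp\int_C\frac{d\alpha}{(s-f(\alpha))^{1+M/2}}.$$

Part (1) allows the target to shrink with $\delta$. For example, for $\alpha\in Q^\circ$ it gives $N_\delta(B(\alpha,2L/T))\asymp\delta^{-f(\alpha)}T^{-M/2}$. The rate $1/T$ is optimal, since the exponents in Section 1.3 have spacing of that order.

**Corollary 2.2.** *Let $C$ and $\sigma$ be as in Theorem 2.1(2). Then $f$ has a unique maximiser $\alpha^*$ in $\overline C$, and $\alpha^*\in\Omega$.*

1. *If $\alpha_0\in\overline C$, then $N_\delta(C)\asymp\delta^{-\sigma}$ and $\zeta_C(s)\asymp(s-\sigma)^{-1}$.*
2. *If $\alpha_0\notin\overline C$, then $N_\delta(C)\lesssim\delta^{-\sigma}T^{-1/2}$ and $\zeta_C(s)\lesssim(s-\sigma)^{-1/2}$, and $\zeta_C$ has no meromorphic continuation to any neighbourhood of $\sigma$. Both bounds are exact orders if $C$ contains an open ball with $\alpha^*$ on its boundary, which is automatic for $M=1$.*

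**2.3. Second main result: arbitrary fixed targets.** By the *self-similar case* we mean that $\Lambda(\mathbf x)=\log r_{x_1}$ and $\Phi(\mathbf x)=\mathbf v_{x_1}$, with $0<r_j<1$ and $\mathbf v_j\in\mathbb R^M$.

**Theorem 2.3. Arbitrary targets.** *In the self-similar case, for every $C\subseteq\mathbb R^M$, the abscissa of convergence of $\zeta_C$ is*
$$\sup\bigg\{\frac{\sum_jx_j\log x_j}{\sum_jx_j\log r_j}\ \bigg|\ x\in\mathbb Q^N\text{ is a probability vector and }\frac{\sum_jx_j\mathbf v_j}{\sum_jx_j\log r_j}\in C\bigg\},$$
*where $\sup\varnothing=-\infty$.*

Thus the variational principle of [MiOl1] holds for all targets once it is restricted to Bernoulli measures with rational weights.

**2.4. Third main result: analytic continuation.** Consider the self-similar case with $M=1$ and $\mathbf v_j=\log p_j$. Condition (ND) says that the numbers $\log p_j/\log r_j$ are not all equal, and $\Omega$ is the open interval between the smallest and the largest of them. Call $\alpha$ *resonant* if
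$$\alpha=\frac{\sum_jk_j\log p_j}{\sum_jk_j\log r_j}$$
for some $k\in\mathbb Z^N$ with non-zero denominator. The resonant numbers form a countable dense set.

**Theorem 2.4. Natural boundaries.** *There is a set $E$, depending only on $(p_j,r_j)_j$, with*
$$\dim_{\mathrm H}E\le1-\frac1{2N^2},$$
*for which the following holds. Let $C\ne\mathbb R$ be a non-degenerate closed interval whose finite endpoints lie in $\Omega\setminus\{\alpha_0\}$, and put $\sigma_\partial=\max_{\partial C}f$.*

1. *The function $\zeta_C$ continues meromorphically to $\operatorname{Re}s>\sigma_\partial$, but to no neighbourhood of $\sigma_\partial$.*

*Suppose further that $\sigma_\partial$ is attained at only one endpoint $\alpha$, as it is whenever $\alpha_0\notin C$.*

2. *If $\alpha\notin E$, then the line $\operatorname{Re}s=\sigma_\partial$ is a natural boundary: $\zeta_C$ continues meromorphically across none of its points.*
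3. *If $\alpha$ is resonant, then $\zeta_C$ continues meromorphically across every point of this line outside a discrete set.*
4. *Suppose that the plane spanned by $(\log p_j)_j$ and $(\log r_j)_j$ is spanned by integer vectors, as it is when $N=2$. Then the line is a natural boundary if and only if $\alpha$ is not resonant.*

So the supremum of $f$ over the target governs convergence, while its maximum over the boundary of the target governs meromorphy. We expect the equivalence in (4) to hold for all self-similar measures, but we have not proved this. In general, (2) and (3) leave the non-resonant points of $E$ undecided.

## 3. Applications: multifractal spectra of measures.

**3.1. Self-conformal measures.** Let $(w_j)$ be a conformal iterated function system whose attractor $K$ is not a point, with coding map $\pi$. Given $M$ positive probability vectors $(p_{m,j})_j$, take
$$\Lambda(\mathbf x)=\log|Dw_{x_1}(\pi S\mathbf x)|,\qquad \Phi(\mathbf x)=(\log p_{m,x_1})_m.$$
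Under the open set condition, $f$ is the mixed Hausdorff spectrum of the associated measures; see [MiOl1, Theorem C].

The self-conformal zeta-functions of [MiOl1] replace $R(\mathbf i)$ by the point $(\log p_{m,\mathbf i}/\log\operatorname{diam}K_{\mathbf i})_m$. This point lies within $O(1/|\mathbf i|)$ of $R(\mathbf i)$, and such a change only affects the constants in Sections 4 and 5. Under (ND), Theorem 2.1 and Corollary 2.2 therefore sharpen [MiOl1, Theorem 3.2(2.1)] for every target allowed there.

**3.2. Self-similar measures.** The intervals in [MiOl1, Theorem 1.2] may have endpoints outside $\Omega$, but these can be moved to infinity without changing $\zeta_C$. Theorem 2.4 then applies provided an endpoint remains and $\alpha_0\notin\partial C$. In particular, for every self-similar measure satisfying (ND), the zeta-function of $[\alpha,\infty)$ has its line of convergence as a natural boundary for Lebesgue almost every $\alpha\in\Omega$ with $\alpha>\alpha_0$. Part (4) also covers any number of maps when all $p_j$ and $r_j$ are rational powers of one number.

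## 4. Preliminary results.

We use the following facts from thermodynamic formalism [PaPo, Chapters 2–4]. Birkhoff sums $S_n$ of a Hölder function vary by $O(1)$ on cylinders of length $n$. The ratios $s_{\hat{\mathbf i}}/s_{\mathbf i}$ lie in a compact subset of $(1,\infty)$, and the cylinders with $s_{\mathbf i}\approx\delta$ partition $\Sigma^{\mathbb N}$. The equilibrium state $\mu_q$ of $\varphi_q=\beta(q)\Lambda+\langle q,\Phi\rangle$ satisfies
$$\mu_q[\mathbf i]\asymp e^{S_n\varphi_q(\mathbf x)}\qquad(\mathbf x\in[\mathbf i],\ n=|\mathbf i|),\tag{4.1}$$
locally uniformly in $q$. The function $\beta$ is analytic, with $\nabla\beta(q)=-\int\Phi\,d\mu_q/\int\Lambda\,d\mu_q$, and (ND) makes its Hessian positive definite.

By Legendre duality [Ro, §26], $\Omega$ is open and convex, and $f$ is concave and upper semi-continuous. On $\Omega$, the function $f$ is analytic with negative definite Hessian, and $\nabla f$ is the inverse of $-\nabla\beta$. Its derivative along a segment entering $\Omega$ from $\partial\Omega$ tends to $+\infty$ at the initial point.

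For $\alpha\in\Omega$ put $q=\nabla f(\alpha)$, $\mu=\mu_q$ and $\Psi=\Phi-\alpha\Lambda$. Then $\varphi_q=f(\alpha)\Lambda+\langle q,\Psi\rangle$ and $\int\Psi\,d\mu=0$. Let $\nu$ be the sum over $n\ge1$ of the distributions of $(-S_n\Lambda,S_n\Psi)\in\mathbb R\times\mathbb R^M$ under $\mu$.

The next lemma follows the Fourier method of Lalley [La] and Babillot and Ledrappier [BaLe]. Using test functions with small spectrum avoids any non-lattice assumption.

**Lemma 4.1.** *Let $Q\subset\Omega$ be compact. Uniformly for $\alpha\in Q$:*

1. *$\nu(B((T,y_0),1))\lesssim(1+|T|)^{-M/2}$ for all $(T,y_0)\in\mathbb R\times\mathbb R^M$;*
2. *for some $L_0$, we have $\nu(B((T,0),L_0))\gtrsim T^{-M/2}$ for all large $T$.*

*Proof.* By the Ruelle–Perron–Frobenius theorem and analytic perturbation theory, for complex $(z,\tau)$ near $0$ we have
$$\int e^{zS_n\Lambda+i\langle\tau,S_n\Psi\rangle}d\mu=b(z,\tau)\,e^{nP(\varphi_q+z\Lambda+i\langle\tau,\Psi\rangle)}+O(\vartheta^n).$$
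Here all terms are holomorphic, $b(0,0)=1$ and $\vartheta<1$. The neighbourhood and the constants are uniform for $\alpha\in Q$. The pressure has $z$-derivative $\int\Lambda\,d\mu<0$ at the origin, and it vanishes exactly at
$$z(\tau)=\beta(q+i\tau)-\beta(q)+i\langle\tau,\alpha\rangle=-\tfrac12\langle\tau,\beta''(q)\tau\rangle+O(|\tau|^3).$$
Summing over $n$, for small real $\tau$ and small $z$ with $\operatorname{Re}z>0$ we get
$$\int e^{-zu+i\langle\tau,y\rangle}d\nu(u,y)=\frac{b_1(\tau)}{z-z(\tau)}+b_2(z,\tau),$$
where $b_1,b_2$ are holomorphic near the origin and $b_1(0)=1/\int|\Lambda|\,d\mu$.

Choose non-negative Schwartz functions $h_1$ on $\mathbb R$ and $h_2$ on $\mathbb R^M$, positive at $0$ and of integral $1$, whose Fourier transforms are supported sufficiently near $0$. Apply Fourier inversion to $\int e^{-xu}h_1(u-T)h_2(y-y_0)\,d\nu$ and let $x\searrow0$. The term $b_2$ gives a contribution that decays rapidly in $T$, and the polar term is the Laplace transform of $b_1(\tau)e^{uz(\tau)}$. Hence
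$$\int h_1(u-T)h_2(y-y_0)\,d\nu=\int_0^\infty h_1(u-T)k(u,y_0)\,du+O\big((1+|T|)^{-M}\big),\tag{4.2}$$
where
$$k(u,y_0)=(2\pi)^{-M}\int\hat h_2(\tau)b_1(\tau)e^{-i\langle\tau,y_0\rangle+uz(\tau)}d\tau .$$

Since $\operatorname{Re}z(\tau)\le-c|\tau|^2$ on the support of $\hat h_2$, we have $|k(u,y_0)|\lesssim(1+u)^{-M/2}$. This proves (1) for balls of some fixed small radius, and hence for unit balls.

Substituting $\tau=\tau'/\sqrt u$ shows that $u^{M/2}k(u,0)$ converges, uniformly in $\alpha$, to a positive limit depending continuously on $\alpha$. So (4.2) is $\gtrsim T^{-M/2}$ when $y_0=0$ and $T$ is large. By (1) and the rapid decay of $h_1,h_2$, the part of the integral outside $B((T,0),L_0)$ is $O(L_0^{-1}T^{-M/2})$. Taking $L_0$ large proves (2). $\square$

**Lemma 4.2.** *Let $Q\subset\Omega$ be compact. There is $L$ such that, uniformly for $\alpha\in Q$ and small $\delta$,*
$$\#\{\mathbf i\mid s_{\mathbf i}\approx\delta,\ \operatorname{dist}(\alpha,R(\mathbf i))\le1/T\}\lesssim T^{-M/2}\delta^{-f(\alpha)},\tag{4.3}$$
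$$\#\{\mathbf i\mid s_{\mathbf i}\approx\delta,\ R(\mathbf i)\subseteq B(\alpha,L/T)\}\gtrsim T^{-M/2}\delta^{-f(\alpha)}.\tag{4.4}$$

*Proof.* Let $s_{\mathbf i}\approx\delta$ and $n=|\mathbf i|$. On $[\mathbf i]$ we have $-S_n\Lambda=T+O(1)$ and $S_n\Phi/S_n\Lambda-\alpha=S_n\Psi/S_n\Lambda$. Thus $R(\mathbf i)$ lies within $O(1/T)$ of $\alpha$ exactly when $S_n\Psi=O(1)$ on $[\mathbf i]$. In that case (4.1) gives $\mu[\mathbf i]\asymp\delta^{f(\alpha)}$.

Each string in (4.3) therefore contributes $\asymp\delta^{f(\alpha)}$ to the $\nu$-measure of a ball of bounded radius about $(T,0)$. Lemma 4.1(1) gives (4.3).

Conversely, suppose $(-S_m\Lambda(\mathbf x),S_m\Psi(\mathbf x))\in B((T,0),L_0)$, and let $\mathbf i$ be the prefix of $\mathbf x$ with $s_{\mathbf i}\approx\delta$. Then $m=|\mathbf i|+O(1)$, so $S_{|\mathbf i|}\Psi=O(1)$ on $[\mathbf i]$, and $\mathbf i$ is counted in (4.4) if $L$ is large. Each $\mathbf x$ admits only $O(1)$ such $m$. Lemma 4.1(2) now gives (4.4). $\square$

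## 5. Proofs of Theorem 2.1 and Corollary 2.2.

*Proof of Theorem 2.1.* (1) Integrate (4.3) over $\alpha\in C^+$, using a slightly larger compact set in place of $Q$. Each string counted by $N_\delta(C)$ occurs for a set of $\alpha$ of volume $\gtrsim T^{-M}$, which gives the upper bound. Next integrate (4.4) over $C^-$. Every string that occurs is counted by $N_\delta(C)$, and occurs for a set of $\alpha$ of volume $\lesssim T^{-M}$. This gives the lower bound.

(2) The function $f$ attains its maximum on $\overline C$. No maximiser lies on $\partial\Omega$, because $f$ initially increases along the segment from such a point to a point of $C^\circ\cap\Omega$. By strict concavity the maximiser $\alpha^*\in\Omega$ is unique, and $f(\alpha^*)=\sigma$. Let $Q\subset\Omega$ be a closed ball centred at $\alpha^*$, and put $C_0=C\cap Q$.

We first discard $C\setminus Q$. Let $Z$ be the intersection of $\overline C\setminus Q^\circ$ with a compact set containing $\Omega$ and all the sets $R(\mathbf i)$. Choose $\sigma'$ with $\sup_Zf<\sigma'<\sigma$. Each point of $Z$ has a neighbourhood $V$ on which $\langle q,\cdot\rangle+\beta(q)<\sigma'$ for some $q$. If $s_{\mathbf i}\approx\delta$ and $R(\mathbf i)$ meets $V$, then $\mu_q[\mathbf i]\gtrsim\delta^{\sigma'}$ by (4.1). So there are $O(\delta^{-\sigma'})$ such strings, and compactness gives
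$$N_\delta(C)=N_\delta(C_0)+O(\delta^{-\sigma'}).$$
Likewise $\int_C\delta^{-f}=\int_{C_0}\delta^{-f}+O(\delta^{-\sigma'})$. Both errors are negligible, since $\int_{C_0}\delta^{-f}=\delta^{-\sigma+o(1)}$.

Now fix a ball $B(b,r)\subseteq C_0$ and put $\lambda=(L+2)/(rT)$. By convexity, the map $\alpha\mapsto(1-\lambda)\alpha+\lambda b$ sends $C_0^+$ into $C_0^-$. Its Jacobian tends to $1$, and it changes $Tf$ by $O(1)$. The integrals of $\delta^{-f}$ over $C_0^-$, $C_0$ and $C_0^+$ are therefore comparable, and (1) gives the estimate for $N_\delta(C)$.

Finally, a string $\mathbf i$ satisfies $s_{\mathbf i}\approx e^{-T}$ on an interval of values of $T$ of length $\asymp1$ ending at $-\log s_{\mathbf i}$. Hence, for bounded real $s$,
$$\zeta_C(s)\asymp\int_0^\infty N_{e^{-T}}(C)\,e^{-sT}dT.\tag{5.1}$$
The estimate for $\zeta_C$ follows from $\int_0^\infty T^{M/2}e^{-(s-f)T}dT=\Gamma(1+M/2)(s-f)^{-1-M/2}$. Formula (5.1) also shows that $\sigma$ is the abscissa of convergence. $\square$

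*Proof of Corollary 2.2.* The claims about $\alpha^*$ were proved above. Put $q^*=\nabla f(\alpha^*)$. For $\alpha^*+y\in C$ we have $\langle q^*,y\rangle\le0$, so for small such $y$,
$$\sigma-f(\alpha^*+y)\asymp|\langle q^*,y\rangle|+|y|^2 .$$

If $\alpha_0\in\overline C$, then $q^*=0$. Since $C$ contains an open truncated cone with vertex $\alpha^*$, we get $\int_C\delta^{-f}\asymp\delta^{-\sigma}T^{-M/2}$.

Otherwise $q^*\ne0$, and integration over a half-space gives $\int_C\delta^{-f}\lesssim\delta^{-\sigma}T^{-1-(M-1)/2}$. If $C$ contains an open ball with $\alpha^*$ on its boundary, the part of that ball with $|\langle q^*,y\rangle|\le1/T$ gives the reverse inequality.

The stated bounds now follow from Theorem 2.1(2) and (5.1). By Landau's theorem [HaRi], a Dirichlet series with positive coefficients is singular at its abscissa of convergence. In case (2), the bound $O((s-\sigma)^{-1/2})$ rules out a pole. $\square$

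## 6. Proof of Theorem 2.3.

We use the multinomial estimates familiar from [ELMR, SLRR]. Let $D(x)$ be the quotient being maximised, and let $D$ be the supremum. If the set in the theorem is empty, so is the series.

Otherwise, for $k\in\mathbb Z_{\geq 0}^N\setminus\{0\}$ write $|k|=\sum k_j$ and $r^k=\prod r_j^{k_j}$. Whether a string with letter counts $k$ occurs in $\zeta_C$ depends only on $x=k/|k|$. The number of strings with these counts lies between $(|k|+1)^{-N}(r^k)^{-D(x)}$ and $(r^k)^{-D(x)}$.

For $s>D$ this gives $\zeta_C(s)\le\sum_k(r^k)^{s-D}<\infty$. If $x=k/|k|$ is admissible and $s<D(x)$, the counts $nk$ alone contribute at least $\sum_n(n|k|+1)^{-N}(r^k)^{n(s-D(x))}=\infty$. $\square$

## 7. A criterion for singular points.

From now on we work in the setting of Section 2.4. The vectors $\ell=(-\log r_j)_j$ and $a=(-\log p_j)_j$ are linearly independent.

Fix $\alpha\in\Omega\setminus\{\alpha_0\}$, and let $H$ be an open or closed half-line with endpoint $\alpha$ that does not contain $\alpha_0$. Put
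$$\sigma=f(\alpha),\qquad q=|f'(\alpha)|>0,\qquad \psi=\pm(a-\alpha\ell),\qquad \theta_j=e^{q\psi_j-\sigma\ell_j},$$
where the sign is that of $\alpha-\alpha_0$. The weights $\theta_j$ define the equilibrium state associated with $\alpha$ in Section 4. Thus $\sum\theta_j=1$ and $\langle\theta,\psi\rangle=0$.

Write $\ell(\mathbf i)$ and $\psi(\mathbf i)$ for sums along a string, and $\theta_{\mathbf i}$ for the product. Then
$$F(z):=\zeta_H(\sigma+z)=\sum_{\mathbf i}\theta_{\mathbf i}\,e^{-z\ell(\mathbf i)}g(\psi(\mathbf i))\qquad(\operatorname{Re}z>0),$$
where $g(y)=e^{-qy}$ for $y>0$, $g(y)=0$ for $y<0$, and $g(0)\in\{0,1\}$. The Fourier transform of $g$ is $1/(q+i\tau)$.

For $y\in\mathbb R^N$ let
$$\phi(z,y)=\sum_j\theta_je^{-z\ell_j+iy_j},\qquad G=\frac{\phi}{1-\phi},\qquad G_A=(-\partial_z)^AG .$$
Expanding the geometric series gives
$$G_A(z,\tau\psi)=\sum_{\mathbf i}\theta_{\mathbf i}\,\ell(\mathbf i)^Ae^{-z\ell(\mathbf i)+i\tau\psi(\mathbf i)} .$$
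Let $\|y\|$ be the distance from $y$ to $\Gamma=2\pi\mathbb Z^N$. For $0\le x\le1$ we have $\operatorname{Re}(1-\phi(x+it,y))\gtrsim x+\|y-t\ell\|^2$. For $A\ge1$ and $0<x\le1$ it follows that
$$G_A=\frac{A!\,(-\partial_z\phi)^A}{(1-\phi)^{A+1}}+O(|1-\phi|^{-A}),\qquad |G_A(x+it,y)|\lesssim\big(x+\|y-t\ell\|^2\big)^{-A-1}.\tag{7.1}$$

Fix $c_0>0$ so small that $\|\tau\psi\|=|\tau||\psi|$ for $|\tau|\le c_0$. The next proposition says that a sufficiently isolated close approach of $\tau\psi$ to $t\ell$, modulo $\Gamma$, forces a singularity.

**Proposition 7.1.** *Suppose there are constants $\kappa,B>0$ and real sequences $t_n\to t$, $\tau_n$, $Y_n>0$ and $0<\rho_n\to0$ such that:*

- *(a) $\|\tau_n\psi-t_n\ell\|=O(\rho_n^{1+2\kappa})$;*
- *(b) $1+|\tau_n|=o(Y_n)$ and $Y_n\le\rho_n^{-B}$;*
- *(c) $\|\tau\psi\|\ge\rho_n$ whenever $c_0\le|\tau|\le2Y_n$.*

*Then $F$ has no holomorphic continuation to a neighbourhood of $it$.*

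*Proof.* We drop the index from $\rho$ and $Y$. Choose an integer $A\ge1$ with $(2A+1)\kappa\ge B+2$, and put $x=\rho^{2+2\kappa}$ and $W=x^{-A-1/2}$. By (b), $W/Y\ge\rho^{-2A-3}$. Hence
$$W/Y\to\infty,\qquad\rho^{-2A-2}\log Y=O(W/Y).\tag{7.2}$$
By (a), $\tau_n\psi-t_n\ell\equiv\xi\pmod\Gamma$ with $|\xi|=o(\sqrt x)$. After changing $t_n$ by $O(|\xi|)$, we may assume that $\langle\theta,\xi\rangle=0$. Put $z_n=x+it_n$. We shall show that $F^{(A)}(z_n)$ is unbounded.

Choose a Schwartz function $K\ge0$ of integral $1$, positive on $[-1,1]$, with $\hat K$ supported in $[-1,1]$. Let $K_Y(y)=YK(Yy)$ and $g_Y=g*K_Y$.

*Claim 1. We have*
$$(-1)^AF^{(A)}(z_n)=\frac1{2\pi}\int_{-Y}^{Y}\frac{\hat K(\tau/Y)}{q+i\tau}\,G_A(z_n,\tau\psi)\,d\tau+O(W/Y).\tag{7.3}$$

*Proof of Claim 1.* The main term is the result of replacing $g$ by $g_Y$ in the series for $(-1)^AF^{(A)}(z_n)$. The error is therefore at most $\int|g-g_Y|\,d\lambda$, where $\lambda$ is the positive measure that places mass $\theta_{\mathbf i}\ell(\mathbf i)^Ae^{-x\ell(\mathbf i)}$ at $\psi(\mathbf i)$ for each $\mathbf i$.

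For every $b\in\mathbb R$, Fourier inversion, (7.1), (c) and (7.2) give
$$\int K(Y(y-b))\,d\lambda(y)\le\frac1Y\int_{-Y}^Y|G_A(x,\tau\psi)|\,d\tau\lesssim\frac WY+\rho^{-2A-2}\lesssim\frac WY .$$
So each interval $I_k=[k/Y,(k+1)/Y]$ has $\lambda$-measure $O(W/Y)$. Since $g$ has bounded variation,
$$\sum_k\sup_{y\in I_k}|g(y)-g(y-w)|\lesssim1+Y|w| .$$
Integrating against $K_Y(w)$ gives $\sum_k\sup_{I_k}|g-g_Y|=O(1)$. This proves Claim 1.

*Claim 2. The main term in (7.3) equals $(c_A+o(1))W/(q+i\tau_n)+O(W/Y)$ for a constant $c_A>0$.*

*Proof of Claim 2.* If $|\tau|\le Y$ and $|\tau-\tau_n|\ge c_0$, then (c) gives $\|\tau\psi-t_n\ell\|\ge\rho/2$. By (7.1) and (7.2), these $\tau$ contribute $O(W/Y)$.

For the remaining $\tau$, write $\tau=\tau_n+u\sqrt x$. Put $\bar\ell=\langle\theta,\ell\rangle$ and $v=\sum\theta_j\psi_j^2>0$. Since $\langle\theta,\xi\rangle=\langle\theta,\psi\rangle=0$, for fixed $u$ we have
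$$1-\phi(z_n,\tau\psi)=x\big(\bar\ell+vu^2/2+o(1)\big),\qquad-\partial_z\phi(z_n,\tau\psi)\to\bar\ell .$$
By (7.1), $x^{A+1}|G_A(z_n,\tau\psi)|\lesssim(1+u^2)^{-A-1}$ throughout this range. Also, $\hat K(\tau/Y)(q+i\tau_n)/(q+i\tau)$ is bounded there and tends to $1$ for fixed $u$, by (b). Dominated convergence proves Claim 2, with
$$c_A=\frac1{2\pi}\int_{\mathbb R}\frac{A!\,\bar\ell^{\,A}}{(\bar\ell+vu^2/2)^{A+1}}\,du .$$

As $|q+i\tau_n|=o(Y)$, the two claims give $|F^{(A)}(z_n)|\gtrsim W/Y\to\infty$, while $z_n\to it$. $\square$

## 8. A Diophantine estimate.

We now verify the hypotheses of Proposition 7.1 for most $\alpha$, with no arithmetic assumption on $a$ or $\ell$. Each $m\in\Gamma$ can be written uniquely as
$$m=\tau_m(a-\alpha\ell)-t_m(\alpha)\,\ell+\xi_m,\qquad\xi_m\perp a,\ell .$$
Here $\tau_m$ and $\xi_m$ do not depend on $\alpha$, and $t_m(\alpha)=t_m(0)-\alpha\tau_m$. For $0<\eta\le1$ and $w\in\mathbb R$, put
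$$\mathcal B_\alpha(\rho,\eta,w)=\big\{m\in\Gamma\setminus\{0\}\ \big|\ |\xi_m|\le\rho,\ |t_m(\alpha)|\le\rho^\eta,\ |\tau_m|\le\rho^{-w}\big\}.$$
Let $\omega_\alpha(\eta)$ be the infimum of those $w$ for which this set is non-empty for arbitrarily small $\rho$. It is non-decreasing in $\eta$. Discreteness of $\Gamma$ and Minkowski's theorem give $0\le\omega_\alpha(\eta)\le N-2+\eta$. Hence
$$\omega_\alpha:=\lim_{\eta\searrow0}\omega_\alpha(\eta)\in[0,N-2].$$

**Lemma 8.1.** *For $0\le\gamma<\eta\le1$, the set $E(\eta,\gamma)=\{\alpha\in\Omega\mid\omega_\alpha(\eta)\le\omega_\alpha+\gamma\}$ satisfies*
$$\dim_{\mathrm H}E(\eta,\gamma)\le\frac{N-2+2\gamma}{N-2+\gamma+\eta}.$$

*Proof.* Fix $d<1$ larger than the right-hand side, and a small $\varepsilon\in(0,\eta)$. It suffices to treat, for each $w\in[0,N-2]\cap\varepsilon\mathbb Z$, those $\alpha\in E(\eta,\gamma)$ with $w\le\omega_\alpha<w+\varepsilon$.

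Let $\rho$ run through the negative powers of $2$. For such $\alpha$ we have
$$\mathcal B_\alpha(\rho,\varepsilon,w-\varepsilon)=\varnothing\tag{8.1}$$
for all small $\rho$. On the other hand, $\mathcal B_\alpha(\rho,\eta,w+\gamma+2\varepsilon)$ contains a point $m$ for infinitely many $\rho$. By (8.1), $|\tau_m|>\rho^{-w+\varepsilon}$. So $X\le|\tau_m|<2X$ for one of $O(\log(1/\rho))$ values
$$X=2^k\rho^{-w+\varepsilon}=\rho^{-w-y},\qquad-\varepsilon\le y\le\gamma+2\varepsilon .$$

Fix $\rho$ and $X$, and cut $\Omega$ into $O(\rho^{-w})$ intervals of length at most $\rho^w$. Consider an interval containing a point $\alpha'$ that satisfies (8.1). Every $m$ arising from this interval satisfies
$$|\xi_m|\le\rho,\qquad|t_m(\alpha')|\le3\rho^{-y-\varepsilon},\qquad|\tau_m|\le2\rho^{-w-y}.$$
This region is covered by $O(\rho^{-2y-3\varepsilon})$ translates of the convex body defining $\mathcal B_{\alpha'}(\rho,\varepsilon,w-\varepsilon)$, scaled by $\frac12$. By (8.1), each translate contains at most one point of $\Gamma$.

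Each such $m$ confines $\alpha$ to an interval of length at most $2\rho^{\eta+w+y}$. For fixed $\rho$ and $X$, the sum of the $d$-th powers of all these lengths is therefore
$$O\big(\rho^{\,d(\eta+w+y)-w-2y-3\varepsilon}\big).$$
The exponent decreases in $w$ and in $y$, so it is at least
$$d(N-2+\gamma+\eta)-(N-2+2\gamma)-7\varepsilon,$$
which is positive for small $\varepsilon$. The sum over all $X$ and $\rho$ thus converges. Since each of our $\alpha$ is covered for infinitely many $\rho$, they form a set of $d$-dimensional Hausdorff measure zero. $\square$

Define
$$E=E\big(1,\tfrac12\big)\cup E\big(\tfrac1{2N},0\big).$$
Lemma 8.1 bounds the dimensions of these two sets by $1-\frac1{2N-1}$ and $1-\frac1{2N(N-2)+1}$. Hence $\dim_{\mathrm H}E\le1-\frac1{2N^2}$.

**Proposition 8.2.** *If $\alpha\notin E$, then every point of the imaginary axis is a singular point of $F$.*

*Proof.* Write $\omega=\omega_\alpha$ and $\eta=1/(2N)$. Then $\omega_\alpha(\eta)>\omega$ and $\omega_\alpha(1)>\omega+\frac12$. Since $\eta(\omega+\frac32)<\frac12$, we can choose $\varepsilon>0$ with
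$$\omega+\varepsilon<\omega_\alpha(\eta),\qquad\omega+\eta+\varepsilon<(1-\eta-\varepsilon)\big(\omega+\tfrac12\big).\tag{8.2}$$
Choose $\eta'>0$ with $\omega_\alpha(\eta')<\omega+\varepsilon$. There are sequences $\varrho\to0$ and $m\in\mathcal B_\alpha(\varrho,\eta',\omega+\varepsilon)$. Eventually $\mathcal B_\alpha(\varrho,\eta,\omega+\varepsilon)$ is empty, so
$$\varrho^{\eta}<|t_m(\alpha)|\le\varrho^{\eta'} .$$

Given $t\in\mathbb R$, let $j=\lfloor t/t_m(\alpha)\rfloor$, so that $j=O(\varrho^{-\eta})$. Along our sequence put
$$t_n=j\,t_m(\alpha),\qquad\tau_n=\pm j\tau_m,\qquad\rho_n=\varrho^{1-\eta-\varepsilon},\qquad Y_n=\rho_n^{-\omega-1/2},$$
with the sign used to define $\psi$. Then $t_n\to t$, and
$$\|\tau_n\psi-t_n\ell\|\le|j||\xi_m|=O(\varrho^{1-\eta}),\qquad\tau_n=O(\varrho^{-\omega-\eta-\varepsilon}).$$
Together with (8.2), this gives conditions (a) and (b) of Proposition 7.1.

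Suppose that (c) fails for infinitely many $n$. The point $m'\in\Gamma$ nearest to the offending vector $\tau\psi$ is then non-zero, and satisfies
$$|\xi_{m'}|+|t_{m'}(\alpha)|=O(\rho_n),\qquad\tau_{m'}=O(\rho_n^{-\omega-1/2}).$$
This implies $\omega_\alpha(1)\le\omega+\frac12$, a contradiction. So Proposition 7.1 applies. $\square$

## 9. Proof of Theorem 2.4.

(1) For an endpoint $b$ of $C$, let $H_b$ be the closed half-line with endpoint $b$ that does not contain $\alpha_0$. By Corollary 2.2, both $\zeta_{H_b}$ and $\zeta_{H_b^\circ}$ have abscissa $f(b)$ and grow like $(s-f(b))^{-1/2}$ there.

If $\alpha_0\notin C$, let $\alpha$ be the endpoint nearer to $\alpha_0$ and $b$ the other one. Then $f(b)<f(\alpha)$ and
$$\zeta_C=\zeta_{H_\alpha}-\zeta_{H_b^\circ},$$
where the last term is omitted if $b$ is infinite. If $\alpha_0\in C$, then
$$\zeta_C(s)=\frac{\sum_jr_j^s}{1-\sum_jr_j^s}-\sum_{b\in\partial C}\zeta_{H_b^\circ}(s).$$
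In both cases $\zeta_C$ is meromorphic for $\operatorname{Re}s>\sigma_\partial$. Near $\sigma_\partial$ it differs from a meromorphic function by a term whose modulus is $\asymp(s-\sigma_\partial)^{-1/2}$ as $s\searrow\sigma_\partial$. This proves (1).

If $\sigma_\partial$ is attained only at $\alpha$, the same formulas show that $\zeta_C(s)\mp F(s-\sigma_\partial)$ is meromorphic in a strictly larger half-plane. It therefore suffices to prove (2)–(4) for $F$ and the imaginary axis.

(2) A meromorphic continuation of $F$ across one point of the axis would be holomorphic at nearby points of the axis. This contradicts Proposition 8.2.

(3) Choose $k\in\mathbb Z^N$ with $\langle k,\psi\rangle=0\ne\langle k,\ell\rangle$, and let $t\langle k,\ell\rangle\notin2\pi\mathbb Z$. Let $\mathbb T$ be the closure of $\mathbb R\psi$ in $\mathbb R^N/\Gamma$, which is a torus. Every $y\in\mathbb T$ has $\langle k,y\rangle\in2\pi\mathbb Z$. Hence $y\not\equiv t\ell$, and so $\phi(it,y)\ne1$. By compactness, $G(z,y)$ is holomorphic in $z$ and smooth in $y\in\mathbb T$ for $z$ in a disc about $it$.

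The characters of $\mathbb T$ are the maps $y\mapsto e^{i\langle n,y\rangle}$ with $n\in\mathbb Z^N$, and they are indexed by the distinct values $b=\langle n,\psi\rangle$. The Fourier coefficients $c_b(z)$ of $G(z,\cdot)$ are holomorphic in the disc. By smoothness, $\sum_b|c_b(z)|$ converges locally uniformly there. For $\operatorname{Re}z>0$ we have
$$c_b(z)=\sum_{\psi(\mathbf i)=b}\theta_{\mathbf i}e^{-z\ell(\mathbf i)}.$$
Since $g$ is bounded, $\sum_bg(b)c_b(z)$ continues $F$ to the disc.

(4) By (3), we need only consider non-resonant $\alpha$. Then $\psi$ is not a multiple of an integer vector. Indeed, otherwise $\psi^\perp$ would be spanned by integer vectors, one of which is not orthogonal to $\ell$, and $\alpha$ would be resonant.

By hypothesis, the group $\{m\in\Gamma\mid\xi_m=0\}$ has rank two. The map $m\mapsto t_m(\alpha)$ is injective on it, because $t_m(\alpha)=0$ makes $m$ a multiple of $\psi$. Its image is therefore dense in $\mathbb R$. For a fixed $m$ in this group, apply Proposition 7.1 with
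$$t_n=t_m(\alpha),\qquad\tau_n=\pm\tau_m,\qquad Y_n=n,\qquad\rho_n=\min\Big(\frac1n,\ \min_{c_0\le|\tau|\le2n}\|\tau\psi\|\Big)>0 .$$
It shows that $it_m(\alpha)$ is a singular point. The singular points form a closed set, so they fill the axis, and we conclude as in (2). $\square$

## References

[BaLe] M. Babillot & F. Ledrappier, *Lalley's theorem on periodic orbits of hyperbolic flows*, Ergodic Theory Dynam. Systems 18 (1998), 17–39.

[Bak] S. Baker, *A multifractal zeta function for cookie cutter sets*, arXiv:1208.2632.

[BaRa] R. R. Bahadur & R. Ranga Rao, *On deviations of the sample mean*, Ann. Math. Statist. 31 (1960), 1015–1027.

[BGL] M. Bauer, C. Godrèche & J. M. Luck, *Statistics of persistent events in the binomial random walk: Will the drunken sailor hit the sober man?*, arXiv:cond-mat/9905252.

[ELMR] K. E. Ellis, M. L. Lapidus, M. C. Mackenzie & J. A. Rock, *Partition zeta functions, multifractal spectra, and tapestries of complex dimensions*, arXiv:1007.1467.

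[HaRi] G. H. Hardy & M. Riesz, *The General Theory of Dirichlet's Series*, Cambridge University Press, 1915.

[He] E. Hecke, *Über analytische Funktionen und die Verteilung von Zahlen mod. eins*, Abh. Math. Sem. Univ. Hamburg 1 (1922), 54–76.

[La] S. Lalley, *Distribution of periodic orbits of symbolic and Axiom A flows*, Adv. Appl. Math. 8 (1987), 154–193.

[LvF] M. L. Lapidus & M. van Frankenhuijsen, *Fractal Geometry, Complex Dimensions and Zeta Functions*, Springer, 2006.

[MiOl1] V. Mijović & L. Olsen, *Multifractal spectra and multifractal zeta-functions*, Aequationes Math. 91 (2017), 21–82. Theorem numbers refer to arXiv:1307.5009.

[MiOl2] V. Mijović & L. Olsen, *Dynamical multifractal zeta-functions and fine multifractal spectra of graph-directed self-conformal constructions*, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1411.5530.

[Ol1] L. Olsen, *Dynamical multifractal zeta-functions, multifractal pressure and fine multifractal spectra*, arXiv:1309.7865.

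[Ol2] L. Olsen, *Fine and coarse multifractal zeta-functions: On the multifractal formalism for multifractal zeta-functions*, arXiv:1411.5677.

[PaPo] W. Parry & M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).

[Ro] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[SLRR] R. de Santiago, M. L. Lapidus, S. A. Roby & J. A. Rock, *Multifractal analysis via scaling zeta functions and recursive structure of lattice strings*, arXiv:1207.6680.
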